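\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}[section]
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim~\theclaim]\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
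\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gap}{gap}

\title{Hamiltonicity of inhomogeneous random graphs,\\ uniformly over all graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many vertices must be sampled from a graphon $W$ for the random graph $\G(n,W)$ to be Hamiltonian, up to a polylogarithmic factor that does not depend on $W$. The graphon may therefore vary arbitrarily with $n$, and no density or expansion is assumed. The criterion is that $W$ carries a bounded fractional perfect matching which satisfies two isoperimetric inequalities. It follows that in every such model, sparse or dense, geometric or not, perfect matchings and Hamilton cycles appear at the same sample size up to a polylogarithmic factor. We also prove a deterministic counterpart: a graph is Hamiltonian if, for some small even $n$, nearly all $n$-sets through each vertex span a perfect matching.
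\end{abstract}

\section{Introduction}

A Hamiltonian graph of even order has a perfect matching. The converse is far from true, but in random graphs the two properties tend to arrive together. In $\G(n,p)$ both appear at $p=(1+o(1))\frac{\ln n}{n}$, see \cite{ER,Posa,KomSz}. Similar results are known for random geometric graphs~\cite{BBKMW}, for stochastic block models~\cite{AFG}, and for many other models listed in~\cite{Frieze}. Their proofs depend on the model. Some rely on strong expansion, and others on a tessellation of the underlying space into cliques.

The models just named are instances of one construction. A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$ on an atomless standard probability space $(\Omega,\mu)$, see~\cite{Lovasz}. All sets and functions below are measurable. The random graph $\G(n,W)$ has vertex set $[n]$ and is obtained as follows.
\begin{enumerate}[label=(G\arabic*)]
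\item\label{G1} The vertices receive independent \emph{types} $X_1,\dots,X_n$ with law $\mu$.
\item\label{G2} Given the types, each pair $ij$ becomes an edge independently, with probability $W(X_i,X_j)$.
\end{enumerate}

Hladk\'y and Viswanathan~\cite{HV} characterized the graphons for which $\G(n,W)$ is asymptotically almost surely (a.a.s.) connected; for hitting times see~\cite{GKP}. Garbe, Hladk\'y and Piga~\cite{GHP} did the same for Hamiltonicity. Their conditions are that $W$ has few points of small degree, is connected, and has no \emph{peninsula}. A peninsula amounts to disjoint sets $A,B$ of equal positive measure such that $W$ vanishes on $A\times(\Omega\setminus B)$. They also noted that, for a fixed graphon, a perfect matching requires the same conditions.

In the characterization of~\cite{GHP}, the graphon is fixed and $n$ tends to infinity. It thus concerns dense graphs only, and it does not say how large $n$ has to be. Threshold questions ask for precisely this dependence. The threshold of $\G(n,p)$ describes how $n$ depends on the graphon $W\equiv p$, and the threshold of a geometric graph describes how it depends on $W(u,v)=\one[\mathrm{dist}(u,v)\le r]$. In this paper we find this dependence for all graphons at once, up to a power of $\ln n$.

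\subsection{Robust fractional perfect matchings}

A \emph{fractional perfect matching} is a symmetric function $\kappa:\Omega^2\to[0,\infty)$ with $\int\kappa(u,v)\,d\mu(v)=1$ for almost every $u$ (cf.~\cite{DH}). We write $\kappa(A,B):=\int_{A\times B}\kappa$ and $A^c:=\Omega\setminus A$.

\begin{defi}\label{def:robust}
Suppose that $t\ge1$. A fractional perfect matching $\kappa$ is \emph{$t$-robust in $W$} if
\begin{enumerate}[label=\upshape(R\arabic*)]
\item\label{R1} $\kappa\le tW$ almost everywhere,
\item\label{R2} $\kappa(A,A^c)\ge\min\{\mu(A)/2,\ \mu(A^c)/2,\ 1/t\}$ for every $A\subseteq\Omega$, and
\item\label{R3} $a-2\kappa(A,B)\ge\min\{a/2,\ \sqrt{a/t}\}$ for all disjoint $A,B\subseteq\Omega$, where $a:=\mu(A\cup B)$.
\end{enumerate}
\end{defi}

The conditions weaken as $t$ grows. They are quantitative versions of the three conditions of~\cite{GHP}, at the scale of a sample of $t$ vertices. By~\ref{R1}, each type has degree at least $1/t$. By~\ref{R2}, a matching of the sample which follows $\kappa$ is expected to cross every cut with two large sides. A peninsula forces $a=2\kappa(A,B)$, and so violates~\ref{R3}. The square root appears because the numbers of sampled types in $A$ and in $B$ fluctuate by about $\sqrt{at}$, and the matching must be able to absorb the difference. One function $\kappa$ has to meet all three demands.

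Condition~\ref{R3} can be the decisive one. Let $\Omega$ be a circle of length~$1$, and join two points if they are within a small distance $r$ of being antipodal. All degrees equal $2r$. However, two complementary half-circles $A,B$ satisfy $1-2\kappa(A,B)\le4r$ whenever~\ref{R1} holds, and so $t\ge(4r)^{-2}$.

\subsection{Main results}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every graphon $W$.
\begin{enumerate}[label=\upshape(\Alph*)]
\item\label{mainA} Suppose that $W$ has a $t$-robust fractional perfect matching, $n\ge C$ and $n\ge t(\ln n)^{100}$. Then $\G(n,W)$ is Hamiltonian with probability at least $1-n^{-10}$.
\item\label{mainB} Suppose that $n\ge2$ is even and $\G(n,W)$ has a perfect matching with probability at least $1-\delta$, where $\delta\le1/C$. Then there is a set $\Omega_0$ with $\mu(\Omega_0)\le C\delta/n$ such that the restriction of $W$ to $\Omega\setminus\Omega_0$, with the measure renormalized, has a $Cn$-robust fractional perfect matching.
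\end{enumerate}
\end{thm}

The set $\Omega_0$ is unavoidable, since a sample misses a set of measure $\delta/n$ with probability at least $1-\delta$. At least one logarithm is needed in~\ref{mainA}, since $\kappa\equiv1$ is $\frac1p$-robust in $W\equiv p$.

The hypothesis of~\ref{mainB} holds in particular when $\G(n,W)$ or $\G(n+1,W)$ is Hamiltonian with probability $1-\delta$, so the two parts together characterize Hamiltonicity. As~\ref{mainB} needs only a perfect matching, we also get a statement with no condition on $W$.

\begin{cor}\label{cor:main}
There is an absolute constant $C$ such that for every graphon $W$, every even $n\ge2$, and every $N\ge C$ with $N\ge n(\ln N)^{101}$,
\[
\Prob[\G(N,W)\text{ is not Hamiltonian}]\le\frac{CN}{n}\,\Prob[\G(n,W)\text{ has no perfect matching}]+N^{-10}\;.
\]
\end{cor}

To see this, take $\Omega_0$ from~\ref{mainB} and apply~\ref{mainA} conditionally on the event that none of the $N$ types lies in $\Omega_0$. Our second theorem shows the same phenomenon in a single graph.

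\begin{thm}\label{thm:det}
There are absolute constants $\delta_0>0$ and $C$ with the following property. Suppose that $G$ is a graph of order $N\ge C$, and $n$ is even with $2\le n\le N/(\ln N)^{100}$. Suppose that for every vertex $v$, at least a $(1-\delta_0)$-fraction of the $n$-sets containing $v$ induce a graph with a perfect matching. Then $G$ is Hamiltonian.
\end{thm}

The closest general results assume toughness or expansion. Christoph, Hunter and Sudakov~\cite{CHS} used random induced subgraphs to find almost spanning cycles in tough graphs, vertex-transitive graphs and expanders. Chen, Folz and Shan~\cite{CFS} proved Chv\'atal's conjecture that a large constant toughness forces a Hamilton cycle. Brada\v{c} and Janzer~\cite{BJ} proved Hamiltonicity for regular sublinear expanders of polylogarithmic degree which are bipartite or far from bipartite; see also~\cite{Muy}. The graphs in our theorems can be highly irregular, can have toughness $1+o(1)$, and can have balanced separators of polylogarithmic size.

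\subsubsection{Outline of the proof}

Section~\ref{sec:prel} collects tools. In Section~\ref{sec:nec} we prove Theorem~\ref{thm:main}\ref{mainB} by averaging perfect matchings of random subsets. Parity gives~\ref{R2}, and anticoncentration gives~\ref{R3}. Both mechanisms appear, for a fixed graphon, in the necessity arguments of~\cite{GHP}.

For part~\ref{mainA}, we split a fractional perfect matching into expanders, called pieces, and a degenerate remainder. The remainder cannot be discarded, since it may carry all the connectivity and all the slack in~\ref{R3}. We keep it in a reduced network, in which each piece is a single node. The pieces may be tiny and very numerous, but the cuts between them can be counted.

In Section~\ref{sec:exp} we show that an expander can join any system of paths attached to it into one cycle. In Section~\ref{sec:ds} we deduce that a doubly stochastic matrix with small entries and no small cuts supports a Hamilton cycle. This gives Theorem~\ref{thm:det}. In Section~\ref{sec:proof} we find such a matrix in $\G(n,W)$. The difficulty there is that~\ref{R3} controls the fluctuation of a single cut with little room to spare, while there are exponentially many cuts. We reduce them to $O(n)$ cuts by approximating the reduced network by a tree. Section~\ref{sec:concl} discusses the logarithmic factor.

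\section{Preliminaries}\label{sec:prel}

\subsection{Asymptotic notation}
Except in Section~\ref{sec:nec}, we assume that $n$ exceeds a suitable absolute constant, and set
\[
\lambda:=\ln n\;,\qquad\tau:=\lambda^{-4}\;.
\]
Constants in $O(\cdot)$ are absolute, and $c$ is a positive absolute constant which may change between occurrences. We write $a=b\pm d$ for $|a-b|\le d$, and $\preceq$ for the positive semidefinite order.

\subsection{Graphons}
We also use Definition~\ref{def:robust} and the notation $\G(n,W)$ when $\Omega$ is finite with the uniform measure. In particular, the definition applies to the adjacency matrix of a graph. For arbitrary $A,B\subseteq\Omega$, put $\partial_\kappa(A,B):=\kappa(A,B^c)+\kappa(A^c,B)=\mu(A)+\mu(B)-2\kappa(A,B)$.

\begin{fact}\label{fact:robust}
Suppose that $\kappa$ is $t$-robust and $A,B\subseteq\Omega$. Let $a:=\mu(A\triangle B)$ and $b:=\min\{\mu(A)+\mu(B),\,2-\mu(A)-\mu(B)\}$. Then
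\[
\partial_\kappa(A,B)\ge\tfrac14\min\{a,\sqrt{a/t}\}\qquad\text{and}\qquad\partial_\kappa(A,B)\ge\tfrac18\min\{b,1/t\}\;.
\]
\end{fact}
\begin{proof}
By symmetry of $\kappa$ we have $\partial_\kappa(A\setminus B,B\setminus A)\le2\partial_\kappa(A,B)$, so~\ref{R3} gives the first bound. It implies the second one if $a\ge b/2$. Otherwise $I:=A\cap B$ and $I^c$ both have measure at least $b/4$, and we use~\ref{R2} together with $\kappa(I,I^c)\le\partial_\kappa(A,B)$.
\end{proof}

\subsection{Flows and cuts}
A \emph{network} $y$ is a finite digraph with nonnegative arc weights. The \emph{divergence} $\dv y(u)$ is the weight leaving the node $u$ minus the weight entering it. Functions are extended to sets by summation. For a set $U$ of nodes, $\partial U$ is the set of arcs with exactly one end in $U$, in either direction.

We regard a nonnegative matrix $x$ as a network whose arcs go from rows to columns. Its nodes are called \emph{slots}, and the \emph{degree} $d(s)$ of a slot is its row or column sum. If $x$ is indexed by $V\times V$, then $v^+$ and $v^-$ denote the row and the column of the \emph{vertex} $v\in V$. Let $\chi$ equal $1$ on rows, $-1$ on columns, and $0$ on any other node. Thus $x$ is doubly stochastic if and only if $\dv x=\chi$.

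The next fact is Gale's theorem~\cite{Gale}, a form of the max-flow min-cut theorem.

\begin{fact}\label{fact:gale}
Suppose that $\eta\in[0,1]$ and $b$ is a function on the nodes of $y$ with $|b(U)-\dv y(U)|\le\eta\,y(\partial U)$ for every $U$. Then there is a network $y'$ with $\dv y'=b$ and $y'=(1\pm\eta)y$ on each arc.
\end{fact}

Given a set $\cP$ of \emph{terminal} nodes and $\cA\subseteq\cP$, let $\phi(\cA):=\min\{y(\partial U):U\cap\cP=\cA\}$, and fix a minimizer $U_\cA$. The sets $\emptyset$ and $\cP$ are \emph{trivial}. For them, $U_\cA$ is the empty set and the set of all nodes, respectively.

\begin{fact}\label{fact:cuts}
Suppose that $|\cP|\le2n$ and $\phi(\cA)\ge\Lambda>0$ for all nontrivial $\cA$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{count} If $\beta\Lambda\ge\lambda^3$, then $\sum_{\cA\text{ nontrivial}}e^{-\beta\phi(\cA)}\le n^{-20}$.
\item\label{tree} There is a family $\cR$ of at most $4n$ nontrivial sets such that for each $\cA\subseteq\cP$ there are integers $\sigma_0$ and $(\sigma_\cB)_{\cB\in\cR}$ with $\one_\cA=\sigma_0+\sum_\cB\sigma_\cB\one_\cB$ and $\sum_\cB|\sigma_\cB|\phi(\cB)\le\lambda^5\phi(\cA)$.
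\item\label{split} If $\dv y=0$, then there is a weighted family of directed paths between terminals, with no terminals inside, such that the paths through an arc $e$ weigh at most $y(e)$, and the paths with exactly one end in a given nontrivial $\cA$ weigh at least $\Lambda$.
\end{enumerate}
\end{fact}
\begin{proof}
By a theorem of Moitra~\cite{Moitra}, there is a weighted graph $\Gamma$ on $\cP$ with $\phi(\cA)\le\Gamma(\partial\cA)\le O(\lambda)\phi(\cA)$ for all $\cA$. By~\cite{KS}, for each integer $j$ it has at most $(2n)^{2j}$ cuts of weight at most $j\Lambda$. This gives~\ref{count}.

By a theorem of R\"acke~\cite{Racke}, there is a weighted tree with leaf set $\cP$ in which the minimum cut between $\cA$ and $\cP\setminus\cA$ lies between $\Gamma(\partial\cA)$ and $O(\lambda^3)\Gamma(\partial\cA)$, for all $\cA$. Root the tree, and let $\cR$ consist of the sets of leaves below its edges. An edge above $\cB$ has weight at least $\phi(\cB)$. Telescoping the indicator of one side of a minimum cut along the paths from the root gives~\ref{tree}.

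Frank~\cite{Frank} and Jackson~\cite{Jackson} showed that any node of an Eulerian digraph can be split off completely, preserving the arc-connectivity between every two other nodes. Splitting off all non-terminals gives~\ref{split} for rational weights. The general case follows by compactness.
\end{proof}

\subsection{Probability theory}
We use the standard inequalities of Chernoff, Bernstein, Azuma, McDiarmid and Freedman, and the following three bounds. The first is the martingale form of Chernoff's bound. The other two are from~\cite[Section~3 and Lemma~1]{Oliveira}.

\begin{fact}\label{fact:prob}
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{upper} If $Y_i\in[0,\beta]$ are adapted random variables whose conditional expectations always sum to at most $m$, then $\Prob[\sum Y_i\ge3m]\le e^{-m/\beta}$.
\item\label{signs} If $H_i$ are symmetric matrices of order at most $n$ with $\|\sum H_i^2\|\le v$, then for independent uniform signs, $\Prob[\|\sum\pm H_i\|\ge s]\le2ne^{-s^2/(2v)}$.
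\item\label{rankone} If $r_1,\dots,r_m$, $m\le n$, are i.i.d.\ vectors of any dimension with $\|r_i\|^2\le\eps$ and $\|\E\sum r_ir_i^\T\|\le2$, then $\Prob[\|\sum r_ir_i^\T-\E\sum r_ir_i^\T\|\ge s]\le4n^2e^{-cs^2/\eps}$ for $s\in[0,1]$.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:lower}
Let $F:=\sum_sw_s\min\{1,a_s+\sum_ig_s(X_i)\}$, where the $X_i$ are independent, $w_s\ge0$, and $a_s$ and $g_s$ take values in $[0,1]$. Suppose that $\sum_sw_sg_s\le1$ pointwise and $m_s:=a_s+\sum_i\E g_s(X_i)\le1$ for all $s$. Then with $m:=\sum_sw_sm_s$ we have $\Prob[F<m/8]\le e^{-m/32}$.
\end{lem}
\begin{proof}
From $\min\{1,z\}\ge1-e^{-z}$ and independence we get $\E F\ge\sum_sw_s(1-e^{-m_s/2})\ge m/4$. Omitting one $X_i$ decreases $F$ by at most~$1$, and by concavity these decreases sum to at most $F$. So $F$ is self-bounding, and $\Prob[F\le\E F/2]\le e^{-\E F/8}$ by~\cite[Theorem~6.12]{BLM}.
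\end{proof}

\subsection{Expanders and the reduced network}
For a matrix $x$ with positive degrees, let $\hat x_{ab}:=x_{ab}/\sqrt{d(a)d(b)}$. The largest singular value of $\hat x$ is $1$, and we put $\gap(x):=1-\sigma_2(\hat x)$, where $\sigma_2$ is the second largest. All our matrices have at least two rows and two columns. The \emph{conductance} of $x$ is $\Phi:=\min_Ux(\partial U)/\min\{d(U),d(U^c)\}$. Cheeger's inequality~\cite{Chung} states that $\Phi^2/2\le\gap(x)\le2\Phi$. By the variational formula for the gap, multiplying the entries by factors $1\pm\eta$ leaves a gap of at least $\frac{1-\eta}{1+\eta}\gap(x)$.

\begin{lem}\label{lem:dec}
Suppose that $x$ is a doubly stochastic matrix of order $M\ge n$ with entries at most $\tau^2n/M$. Then its arcs can be partitioned into a family $\cP$ of \emph{pieces}, $1\le|\cP|\le n$, and a set of \emph{loose} arcs so that
\begin{enumerate}[label=\upshape(\alph*)]
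\item each piece $P$, as a matrix on the slots it touches, has degrees $d_P(s)\ge\tau$ and gap at least $\lambda^{-2}/128$, and it touches at most one slot of each vertex, and
\item the loose arcs inside any set $U$ of slots weigh at most $9\tau|U|$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a maximal family of disjoint pieces satisfying~(a). A piece has at least $M/(\tau n)$ rows, hence weight at least $M/n$. So there are at most $n$ pieces. It remains to prove~(b), which also shows that $\cP\neq\emptyset$.

Suppose that (b) fails for $U$. The diagonal arcs inside $U$ weigh at most $\tau|U|$. So for some bipartition of the vertices, the loose arcs inside $U$ going from the first class to the second have weight $w>2\tau|U|$. Keep only these arcs. Delete a slot of degree less than $\tau$ whenever there is one. Otherwise, split a component along a cut of conductance less than $1/(8\lambda)$ if there is one, and charge the cut to the side with fewer slots, in proportion to the degrees. Components being split have at least $M/n$ slots, so each slot is charged at most $\log_2(2n)+1\le2\lambda$ times. The process removes weight at most $\tau|U|+w/2<w$. A remaining component satisfies~(a), contradicting maximality.
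\end{proof}

The \emph{reduced network} $y$ of $x$ has as nodes the slots and the pieces, and the pieces are its terminals. It contains the loose arcs. For each piece $P$, it also has an arc from each row $s$ of $P$ to the node $P$ and an arc from $P$ to each column $s$ of $P$, of weight $d_P(s)$. Then $\dv y=\chi$. An arc of $P$ crossing a cut has an end separated from the node $P$, and so
\begin{equation}\label{eq:yx}
y(\partial U)\ge x\bigl(\partial(U\setminus\cP)\bigr)\;.
\end{equation}

\begin{lem}\label{lem:reduced}
Suppose that $x$ has entries at most $5/L$, its pieces have degrees at least $\tau/2$, and $x(\partial U)\ge\frac18\min\{|U|,|U^c|,L\}$ for all sets $U$ of slots. Then $\phi(\cA)\ge\tau^2L/320$ for all nontrivial $\cA\subseteq\cP$.
\end{lem}
\begin{proof}
The arcs at a terminal weigh at least $\tau^2L/20$ in total. If $y(\partial U_\cA)<\tau^2L/40$, then each side of this cut contains at least $\tau^2L/40$ slots. Now use~\eqref{eq:yx}.
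\end{proof}

\section{From perfect matchings to robust fractional matchings}\label{sec:nec}

In this section $n\ge2$ is any even number. We begin with finite graphs.

\begin{prop}\label{prop:nec}
There are absolute constants $\delta_0>0$ and $C_0$ such that the following holds. Suppose that $G$ has order $M\ge4n$ and that, for every vertex $v$, at least a $(1-\delta_0)$-fraction of the $n$-sets containing $v$ induce a graph with a perfect matching. Then $G$ has a $C_0n$-robust fractional perfect matching.
\end{prop}
\begin{proof}
Let $S$ be a uniformly random $n$-set, and let $\cM$ be the event that $G[S]$ has a perfect matching. On $\cM$, fix one such matching $F_S$. Note that $\Prob[\cM^c]\le\delta_0$. Put $p:=n/M$ and $x_{uv}:=p^{-1}\Prob[\cM,\ uv\in F_S]\le p$.

We may generate $S$ by drawing $n$ disjoint random pairs and picking one vertex from each pair by a coin toss. For a nonempty set $Y$ with $|Y|\le M/2$, let $J$ count the pairs with exactly one vertex in $Y$. Then $m:=\E J\ge p|Y|$ and $\E J^2\le m+2m^2$. The Paley--Zygmund inequality gives
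\begin{equation}\label{eq:PZ}
\Prob\bigl[J\ge\max\{1,m/2\}\bigr]\ge\tfrac1{12}\min\{1,m\}\;.
\end{equation}
If $J\ge1$, then $|S\cap Y|$ is odd with conditional probability $\frac12$, and then every perfect matching of $G[S]$ leaves $Y$. So for small $\delta_0$,
\begin{equation}\label{eq:parity}
p\textstyle\sum_{u\in Y,\,v\notin Y}x_{uv}\ge\frac1{96}-\delta_0\ge\frac1{100}\qquad\text{whenever }p|Y|\ge\frac14\;.
\end{equation}

Now let $U=A^+\cup B^-$ be any set of slots. Put $Z:=|S\cap A|-|S\cap B|$, $k:=p|A\triangle B|$ and $k_*:=\min\{k,\sqrt k\}$. We claim that $\E|Z|\ge ck_*$. Let $Y$ be the smaller of $A\setminus B$ and $B\setminus A$. If $|Y|\le|A\triangle B|/4$, then $|\E Z|\ge k/2$. Otherwise, Khintchine's inequality shows that the expectation of $|Z|$ given the pairs is at least $c\sqrt J$, and the claim follows from~\eqref{eq:PZ}.

The hypothesis gives $\E[|Z|\one_{\cM^c}]\le\delta_0k$. Since $Z$ has variance at most $k$, we also have $\E[|Z|\one_{\cM^c}]\le\delta_0|\E Z|+\sqrt{\delta_0k}$. Hence, for small $\delta_0$,
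\[
\E[|Z|\one_{\cM^c}]\le\delta_0|\E Z|+\sqrt{\delta_0}\,k_*\le\tfrac13\E|Z|\;.
\]
On $\cM$, the variable $Z$ is the sum of $\one_A(u)-\one_B(v)$ over ordered pairs with $uv\in F_S$. Therefore
\begin{equation}\label{eq:anti}
p\dv x(U)=\E[Z\one_\cM]\qquad\text{and}\qquad p\,x(\partial U)\ge\E[|Z|\one_\cM]\ge\tfrac23\E|Z|\ge ck_*\;.
\end{equation}
As $p\chi(U)=\E Z$, we obtain $|\chi(U)-\dv x(U)|\le\frac12x(\partial U)$. Fact~\ref{fact:gale} gives a doubly stochastic matrix $x'=(1\pm\frac12)x$. We may take it symmetric by averaging it with its transpose.

Let $\kappa:=Mx'\le2n$. This bound alone implies~\ref{R2} when one side has measure at most $1/(4n)$, and~\ref{R3} when $a\le1/(2n)$. The other cases follow from~\eqref{eq:parity} and~\eqref{eq:anti}, with $t=C_0n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{mainB}]
Let $\beta:=\delta_0/2$, and assume that $\delta<\beta^2/2$. For $B\subseteq\Omega$, let $\cM_B$ be the event that $\G(n,W)$ has a perfect matching and no type in $B$. Define an increasing sequence by $B_0:=\emptyset$ and $B_{k+1}:=\{u:\Prob[\cM_{B_k}\mid X_1=u]<1-\beta\}$. Suppose that $B_k\subseteq B\subseteq B_{k+1}$, and put $z:=n\mu(B)$. Induction on $k$ and the union bound give
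\[
1-\delta-(1-\beta)z\le\Prob[\cM_B]\le e^{-z}\le1-z+z^2/2\;.
\]
So $\beta z-z^2/2\le\delta$, which rules out $z=\beta$. As $\mu$ is atomless, we always have $z<\beta$, and hence $z\le2\delta/\beta$. Set $\Omega_0:=\bigcup_kB_k$, and let $W'$ be the restriction of $W$ to its complement. Given any value of $X_1$, the graph $\G(n,W')$ has a perfect matching with probability at least $1-\beta$.

Let $G=\G(M,W')$ with $M\to\infty$. By Azuma's inequality with vertex exposure, $G$ a.a.s.\ satisfies the hypothesis of Proposition~\ref{prop:nec}. Let $\kappa_G$ be the resulting function, or $0$ if the hypothesis fails. Place mass $\kappa_G(i,j)/M^2$ at each point $(X_i,X_j)$, and take the expectation of this random measure. The result has a symmetric density $\kappa_M\le C_0nW'$. Moreover, $\kappa_M(A,B)=\E\kappa_G(V_A,V_B)$, where $V_A:=\{i:X_i\in A\}$. Let $\kappa$ be a subsequential weak* limit of the $\kappa_M$. By the law of large numbers for $|V_A|/M$, the degree condition, \ref{R2} and~\ref{R3} pass from $\kappa_G$ to $\kappa$.
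\end{proof}

\section{Hamilton cycles in expanders}\label{sec:exp}

A matrix indexed by $V\times V$ \emph{supports} a digraph on $V$ if it is positive on all arcs of that digraph.

\begin{prop}\label{prop:exp}
Suppose that $K$ is a doubly stochastic matrix of order $m\le n$, with entries at most $\lambda^{-60}$ and gap at least $\lambda^{-3}$. Then $K$ supports a directed Hamilton cycle.
\end{prop}

This is a directed relative of the theorems in~\cite{BJ,Muy}. We need the directed form because its hypotheses survive a permutation of the columns alone. As in~\cite{BJ}, we embed paths by random walks. Our switches are a version of the comparators used in~\cite{HMMP,DMMPS}.

\subsection{Representative sets}
Put $\theta:=\lambda^{-3}/100$. Let $x$ be a matrix on $A\times B$ with $|A|,|B|\le n$, degrees in $[d_0,1]$, and entries at most $\eps$. We call $x$ \emph{fine} if $\gap(x)\ge\lambda^{-3}$ and $144\eps\lambda\le\theta^2d_0^5$. Write $r_a$ for the row $a$ of $\hat x$, viewed as a column vector. A vector $y\in[0,1]^A$ is \emph{$\eta$-representative} if
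\begin{equation}\label{eq:rep}
\sum_a\frac{y_a\,x_{ab}}{d(a)d(b)}=1\pm\eta\quad\text{for all }b\in B\;,\qquad\sum_a\frac{y_a}{d(a)}r_ar_a^\T\preceq(1+\eta)\hat x^\T\hat x+\eta d_0I\;.
\end{equation}
The definition for vectors on $B$ is symmetric, and sets are identified with their indicator vectors. The following is immediate.

\begin{fact}\label{fact:rep}
Suppose that $Z\subseteq A$ satisfies $\sum_{a\in Z}x_{ab}\le\eta d(b)$ for all $b$. If $y_a=0$ on $Z$ and $y_a=(1\pm\eta)d(a)$ elsewhere, then $y$ is $2\eta$-representative.
\end{fact}

\begin{lem}\label{lem:inherit}
Suppose that $x$ is fine, and $A'\subseteq A$ and $B'\subseteq B$ are $\theta$-representative sets of equal size. Then there is a doubly stochastic matrix on $A'\times B'$ which vanishes where $x$ does, has entries at most $2\eps/d_0^2$, and has gap at least $\gap(x)/3$. In particular, $x$ is positive on a perfect matching between $A'$ and $B'$.
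\end{lem}
\begin{proof}
Let $\gamma:=\gap(x)\ge100\theta$. Let $D_A$ and $D_B$ be diagonal matrices with entries $1/d(s)$ on $A'$ and $B'$ respectively, and $0$ elsewhere. Put $x':=D_A^{1/2}\hat xD_B^{1/2}$. On $A'\times B'$ it has degrees $1\pm\theta$. By~\eqref{eq:rep},
\[
x'^\T x'\preceq(1+\theta)D_B^{1/2}\hat x^\T\hat xD_B^{1/2}+\theta I\;.
\]
The matrix $D_B^{1/2}\hat x^\T\hat xD_B^{1/2}$ has the same nonzero eigenvalues as $\hat xD_B\hat x^\T\preceq(1+\theta)\hat x\hat x^\T+\theta I$. Thus $\sigma_2(x')^2\le(1-\gamma)^2+6\theta$, and so $\gap(x')\ge0.45\gamma$.

Let $U\subseteq A'\cup B'$, and let $k$ be the smaller of the sizes of $U$ and its complement. Cheeger's inequality gives $x'(\partial U)\ge\gamma k/5$. Since $|A'|=|B'|$, we have $|\chi(U)-\dv x'(U)|\le\theta k$. Fact~\ref{fact:gale} with $\eta=\frac1{10}$ gives the required matrix, and Birkhoff's theorem gives the matching.
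\end{proof}

We produce representative sets by a matrix version of dependent rounding~\cite{GKPS}. A \emph{test} in a network consists of a node, one side $A$ of a fine matrix, and a labelling of some arcs at that node by distinct elements of $A$. The weights of these arcs form the \emph{vector of the test}, which is $0$ at unused labels.

\begin{lem}\label{lem:round}
Suppose that $y$ is a network with weights in $[0,1]$ and integral divergence, and that at most $2n$ tests with $\frac\theta2$-representative vectors are given. Then the weights can be rounded to $0$ or $1$, keeping integral weights and the divergence unchanged, so that the vectors of all tests are $\theta$-representative.
\end{lem}
\begin{proof}
Multiply the sums in~\eqref{eq:rep} by $d_0$. Each test then gives at most $n+1$ sums $\sum_ay_aQ_a$, where the $Q_a$ are scalars or matrices with $0\preceq Q_a\preceq\eps'I$ and $\sum_aQ_a\preceq I$, for $\eps':=\eps/d_0$. By the integrality theorem for flows, we can first round all weights to adjacent multiples of $2^{-j}$, preserving the divergence. We take $j$ so large that each sum changes by at most $\sqrt{\eps'\lambda}$.

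For $i=j,\dots,1$, consider the arcs whose weight is an odd multiple of $2^{-i}$. Every node meets an even number of them, so, ignoring directions, they split into cycles. Push $2^{-i}$ around each cycle in an independent random direction. A cycle contains at most two arcs of a test. Hence a sum changes by $2^{-i}\sum\pm H$, with one term $H=Q_a\pm Q_{a'}$ or $H=Q_a$ for each cycle meeting the test. We have $\sum H^2\preceq2\sum_aQ_a^2\preceq2\eps'I$. By Fact~\ref{fact:prob}\ref{signs}, some choice of directions changes every sum by at most $2^{-i}\cdot5\sqrt{\eps'\lambda}$ in norm. In total, the sums in~\eqref{eq:rep} change by at most $6\sqrt{\eps'\lambda}/d_0\le\theta d_0/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}
Let $V$ be the vertex set, and note that $m\ge\lambda^{60}$. Fix an even integer $h\in[2\lambda^4,3\lambda^4]$. By the gap assumption, any product of at least $h$ factors, each $K$ or $K^\T$, has all entries $(1\pm\frac13)/m$. Put $w:=\lfloor\lambda^{-13}m\rfloor$ and $\rho:=w/m$. The matrix $\rho K$ is fine, with $d_0=\rho$. Call a $w$-set \emph{good} if it is $\theta$-representative for $\rho K$ both as a set of rows and as a set of columns. Call $Z\subseteq V$ \emph{$\zeta$-sparse} if every row and every column of $K$ has weight at most $\zeta$ in $Z$.

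All walks below use arcs on which $K$ is positive. An \emph{alternating} walk traverses its arcs forwards and backwards in turn, starting forwards.

\begin{claim}\label{cl:link}
Suppose that $Z$ is $\zeta$-sparse, where $\rho\le\zeta\le(20h)^{-2}$. Let $(u_i,v_i)$ be pairs of vertices of $Z$, with the $u_i$ distinct and the $v_i$ distinct. Then there are alternating $u_i$--$v_i$ walks of length $2h$ whose internal vertices are all distinct, lie outside $Z$, and together with $Z$ form a $25h\zeta$-sparse set. The same holds for directed walks of any prescribed lengths in $\{2h,2h+1\}$.
\end{claim}
\begin{claimproof}
For a pair $(u,v)$, choose a walk $Y_0,\dots,Y_k$ of the required kind with probability proportional to the product of its weights. Write $\Pi_{i,j}$ for the product of the factors $K$ or $K^\T$ corresponding to steps $i+1,\dots,j$. Then
\begin{equation}\label{eq:bridge}
\Prob[Y_j=z]\le2\Pi_{0,j}(u,z)\quad(1\le j\le h)\;,\qquad\Prob[Y_j=z]\le2\Pi_{j,k}(z,v)\quad(h<j<k)\;.
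\end{equation}
For $0<i<j<k$ we have $\Prob[Y_i=Y_j]\le\max_z\Pi_{i,j}(z,z)\cdot(\Pi_{0,i}\Pi_{j,k})(u,v)/\Pi_{0,k}(u,v)$. This is at most $2\lambda^{-60}$, since one of the two products in the numerator has at least $h$ factors.

Choose the walks one at a time, each conditioned on having distinct and unused internal vertices. Stop if the used set, including $Z$, is no longer $25h\zeta$-sparse. Until then, \eqref{eq:bridge} shows that we condition on an event of probability at least $1-100h^2\zeta-4h^2\lambda^{-60}\ge\frac12$.

Sum~\eqref{eq:bridge} over all pairs and all $j$, using that $Z$ is $\zeta$-sparse. It follows that the conditional probabilities of using a given vertex add up to at most $8h\zeta$. One walk adds weight at most $2h\lambda^{-60}$ to a given row or column. By Fact~\ref{fact:prob}\ref{upper}, the total added weight reaches $24h\zeta$ with probability at most $\exp(-4\zeta\lambda^{60})<1/(2n)$. So with positive probability we never stop.
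\end{claimproof}

Consider the network in which each vertex sends weight $\rho$ to each of three nodes and $1-3\rho$ to a fourth. Lemma~\ref{lem:round} gives three disjoint good sets $R=\{u_1,\dots,u_w\}$, $S=\{v_1,\dots,v_w\}$ and $T$. Their union is $4\rho$-sparse. Claim~\ref{cl:link} gives disjoint alternating cycles through the $w$ vertices of $T$. Denote the vertices of the $i$-th cycle by $a^i_j,b^i_j$, $j\in[h]$, so that its arcs are $a^i_jb^i_j$ and $a^i_jb^i_{j+1}$. Lower indices are taken modulo $h$, and upper indices modulo $w$.

Apply Claim~\ref{cl:link} again, with $\zeta=100h\rho$, to get for every $i$ the directed paths
\[
b^i_j\leadsto a^i_{j+1}\ \ (j\in[h-2])\;,\qquad u_i\leadsto a^{i-1}_h\;,\qquad b^{i-1}_h\leadsto a^i_1\;,\qquad b^i_{h-1}\leadsto v_i\;.
\]
We choose their lengths so that the number of unused vertices is a multiple $kw$ of $w$. The $i$-th cycle together with its $h-2$ paths of the first kind is the $i$-th \emph{switch}. It can be covered by two paths in two ways, which we call its \emph{states}:
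\begin{gather*}
a_1b_1\leadsto a_2b_2\leadsto\dots\leadsto a_{h-1}b_{h-1}\quad\text{and}\quad a_hb_h\;;\\
a_1b_2\leadsto a_3b_4\leadsto\dots\leadsto a_{h-1}b_h\quad\text{and}\quad a_hb_1\leadsto a_2b_3\leadsto\dots\leadsto a_{h-2}b_{h-1}\;.
\end{gather*}
A change of state exchanges the last vertices of the two paths.

The used set is $O(h^2\rho)=O(\lambda^{-5})$-sparse, and so has $O(\lambda^{-5}m)$ vertices. Let each unused vertex send weight $1/k=(1\pm O(\lambda^{-5}))\rho$ to each of $k$ nodes. By Fact~\ref{fact:rep} and Lemma~\ref{lem:round}, the unused vertices split into good sets $V_1,\dots,V_k$. Lemma~\ref{lem:inherit} provides perfect matchings $S\to V_1\to\dots\to V_k\to R$.

Every choice of states now gives a cover of $V$ by disjoint directed cycles, each of which meets a switch. Choose the states to minimize the number of cycles. The two paths of a switch lie on one cycle, since otherwise changing its state would merge two cycles. Consecutive switches are joined by a fixed path. Hence there is only one cycle.\qed

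\section{Hamilton cycles in doubly stochastic matrices}\label{sec:ds}

We now replace expansion by a polylogarithmic lower bound on cuts.

\begin{prop}\label{prop:ds}
Suppose that $x$ is a doubly stochastic matrix of order $n$ with zero diagonal and entries at most $\eps\le\lambda^{-70}$. Suppose that $x(\partial U)\ge\lambda^{70}$ for every set $U$ of slots with $|U|,|U^c|\ge1/\eps$. Then $x$ supports a directed Hamilton cycle.
\end{prop}

Steps 2 and 3 of the proof follow an idea of~\cite{AGMOS}: a connected subgraph which is light on every cut extends to a circulation. The last step resembles the merging of cycles through switches in~\cite{CFS}.

\begin{proof}
Let $V$ be the vertex set and $L:=\lambda^{70}$. For $|U|\le1/\eps$ we have $x(\partial U)\ge|U|-\eps|U|^2/2\ge|U|/2$. Hence $x(\partial U)\ge\frac12\min\{|U|,|U^c|,L\}$ for all $U$. Apply Lemma~\ref{lem:dec} with $M=n$.

\subsubsection*{Step 1: Destroying cycles of loose arcs}
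In any set of vertices, at least half of the members meet loose weight at most $72\tau$ inside that set. Removing such members repeatedly, we divide $V$ into at most $2\lambda$ \emph{levels}, numbered in the order of removal. A loose arc is \emph{high} at its end-vertex $v$ if the level of its other end is at least that of $v$. The arcs high at $v$ weigh at most $72\tau$.

Each vertex tosses a fair coin, and deletes either all its high incoming arcs or all its high outgoing arcs. Divide the weight of each surviving arc by its survival probability, which is at least $\frac14$. Call the result $x'$. The coin of $v$ changes $x'(\partial U)$ and $\dv x'(U)$ by at most four times the weight of the arcs of $\partial U$ which are high at $v$. These bounds are $O(\tau)$, and they sum to at most $8x(\partial U)$. By McDiarmid's inequality, both quantities are within $x(\partial U)/10$ of their means, except with probability $4\exp(-cx(\partial U)/\tau)$. By Fact~\ref{fact:cuts}\ref{count}, with all slots as terminals, there is an outcome in which this holds for all $U$.

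Fact~\ref{fact:gale} gives a doubly stochastic matrix $(1\pm\frac19)x'$, which from now on we call $x$. Entries have grown by a factor of at most $5$, and cuts have kept at least $\frac45$ of their weight. The pieces now have degrees at least $d_0:=\tau/2$ and gap at least $3\lambda^{-3}$, so they are fine. No vertex has both a high incoming and a high outgoing arc. Thus the levels along a directed walk of loose arcs form a strictly increasing sequence followed by a strictly decreasing one. In particular,
\begin{equation}\label{eq:acyclic}
\text{every directed walk of loose arcs has at most $4\lambda$ vertices.}
\end{equation}
Let $y$ be the reduced network of $x$. By Lemma~\ref{lem:reduced}, $\phi(\cA)\ge\lambda^{61}$ for all nontrivial $\cA$. Also, every set $D$ of slots satisfies
\begin{equation}\label{eq:slots}
y(\partial D)\ge|D|-90\tau|D|\ge\tfrac23|D|\;.
\end{equation}

\subsubsection*{Step 2: Connecting the pieces}
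Identifying $v^+$ with $v^-$ for each $v$ turns $y$ into a network with zero divergence, and does not decrease $\phi$. Apply Fact~\ref{fact:cuts}\ref{split} to this network, and call the resulting paths \emph{routes}. By~\eqref{eq:acyclic}, a route contains at most $4\lambda$ vertices of $V$. Viewed in $y$, it has exactly one arc at each slot of these vertices. The routes through a vertex weigh at most~$1$. Let $\omega(\cA)\ge\lambda^{61}$ be the weight of the routes \emph{crossing} $\cA$, that is, with exactly one end in $\cA$. Let $\omega_0$ be the weight of all routes.

Set $\eta:=\lambda^{-20}$. Sample $\lceil\eta\omega_0\rceil$ routes independently, with probabilities proportional to their weights. (If $|\cP|=1$, sample none.) Let $Z_0$ be the set of their vertices in $V$. Suppose that $f:V\to[0,\beta]$ has $f(V)\le F$. By Fact~\ref{fact:prob}\ref{upper},
\[
\Prob[f(Z_0)>6\eta F]\le\exp\bigl(-\eta F/(2\lambda\beta)\bigr)\;.
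\]
Together with Fact~\ref{fact:cuts}\ref{count}, applied to $\phi$ and to $\omega$, this shows that with probability $1-o(1)$ the following hold for all nontrivial $\cA$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every slot has $x$-weight at most $6\eta$ to the slots of $Z_0$.
\item\label{T2} The arcs of $\partial U_\cA$ at slots of $Z_0$ have $y$-weight at most $12\eta\phi(\cA)$.
\item\label{T3} The routes which cross $\cA$ and meet $Z_0$ weigh at most $\omega(\cA)/2$.
\item\label{T4} The sampled routes contain at most $6\eta\phi(\cA)$ arcs of $\partial U_\cA$.
\end{enumerate}
For the first three, $(F,\beta)$ equals $(1,5/L)$, $(2\phi(\cA),2)$ and $(4\lambda\omega(\cA),1)$, respectively. For the last one, apply Fact~\ref{fact:prob}\ref{upper} directly, with terms at most $5\lambda$.

\emph{Accept} a sampled route if it shares no vertex of $V$ with an earlier sampled route. As long as the earlier routes satisfy~\ref{T3}, the next one is accepted and crosses $\cA$ with probability at least $\omega(\cA)/(2\omega_0)$. So the probability that~\ref{T3} holds but no accepted route crosses $\cA$ is at most $e^{-\eta\omega(\cA)/2}$. By Fact~\ref{fact:cuts}\ref{count}, we can fix an outcome with \ref{T1}--\ref{T4} in which the accepted routes connect $\cP$. Let $T$ be the set of their arcs in $y$, and let $Z$ be the set of slots they meet.

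\subsubsection*{Step 3: Restoring the balance}
Write $y=y_0+y_1$, where $y_0$ consists of the arcs at $Z$. Put $\xi:=\dv(y_0-\one_T)$. Then $\xi$ vanishes on $Z$, and $|\xi(s)|\le6\eta$ for every other slot by~\ref{T1}. We claim that for every set $U$ of nodes,
\begin{equation}\label{eq:balance}
|\xi(U)|\le72\eta\,y_1(\partial U)\;.
\end{equation}
Let $\cA:=U\cap\cP$. Neither side depends on $U\cap Z$, so we may assume that the set of slots $D:=U\triangle U_\cA$ avoids $Z$. We have $y(\partial D)\le y(\partial U)+\phi(\cA)\le2y(\partial U)$, and so $|D|\le3y(\partial U)$ by~\eqref{eq:slots}. Now \ref{T1}, \ref{T2} and~\ref{T4} give
\[
y_0(\partial U)\le12\eta\phi(\cA)+6\eta|D|\le\tfrac12y(\partial U)\;,\qquad|\xi(U)|\le18\eta\phi(\cA)+6\eta|D|\le36\eta\,y(\partial U)\;.
\]
This proves~\eqref{eq:balance}. By Fact~\ref{fact:gale}, there is $y_2=(1\pm72\eta)y_1$ with $\dv(y_2+\one_T)=\chi$.

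\subsubsection*{Step 4: Assigning slots to pieces}
All weights of $y_2+\one_T$ are at most $1$, because each arc meets a slot. Each piece $P$ gives two tests, formed by the arcs entering and the arcs leaving the node $P$. By~\ref{T1} and Fact~\ref{fact:rep}, their vectors in $y_2$ are $O(\eta/d_0)$-representative.

The arcs of $T$ add at most $6\eta/d_0^2$ to each scalar sum in~\eqref{eq:rep}. They add norm at most $6\eta/d_0^3=o(\theta d_0)$ to the matrix sum. Indeed, a nonnegative matrix with row sums at most $1$ and column sums at most $6\eta$ has squared norm at most $6\eta$. So the vectors in $y_2+\one_T$ are $\frac\theta2$-representative.

Lemma~\ref{lem:round} now yields a set of arcs which contains $T$ and has divergence $\chi$. Thus every slot either lies on one chosen loose arc or is assigned to one piece. The rows and the columns assigned to a piece $P$ form $\theta$-representative sets of equal size. By Lemma~\ref{lem:inherit}, they carry a doubly stochastic matrix $K_P$, positive only on arcs of $P$, with gap at least $\lambda^{-3}$ and entries at most $10/(Ld_0^2)\le\lambda^{-60}$.

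\subsubsection*{Step 5: Merging the cycles}
Choose a perfect matching in the support of each $K_P$. Together with the chosen loose arcs, these matchings cover $V$ by disjoint directed cycles. Make the choices so that the number of cycles is minimal.

Fix a piece $P$ and delete its matching. The cycles which used it break into paths, possibly single vertices. The first vertices of these paths correspond to the columns of $K_P$, and their last vertices to the rows. So we may index both the rows and the columns of $K_P$ by the paths. Proposition~\ref{prop:exp} gives another matching, which joins the paths into one cycle. By minimality, the original matching of $P$ already lay on a single cycle $C_P$.

An accepted route from $P$ to $P'$ forces $C_P=C_{P'}$. Hence all the cycles $C_P$ coincide. By~\eqref{eq:acyclic}, there is no other cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
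Take $\kappa$ from Proposition~\ref{prop:nec}. The matrix $x:=\kappa/N$ has entries at most $\eps:=C_0n/N$. By Fact~\ref{fact:robust}, $x(\partial U)\ge1/(8\eps)$ whenever $|U|,|U^c|\ge1/\eps$. Apply Proposition~\ref{prop:ds} with $N$ in place of $n$.
\end{proof}

\section{Proof of the main part of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\kappa$ be $t$-robust in $W$. Put $L:=\lambda^{100}$ and $\eta:=\lambda^{-9}$. Increasing $t$, we may assume that $t=n/L$.

We may also assume that $\Omega=[M]$ with the uniform measure, for some $M\ge n$. Indeed, identify $\Omega$ with $[0,1]$, and average $W$ and $\kappa$ over the squares of a dyadic grid. This preserves $t$-robustness. The averaged graphons converge to $W$ in $L^1$, so their samples of order $n$ converge to $\G(n,W)$ in total variation. None of our estimates will depend on $M$. We call an event \emph{likely} if it fails with probability $O(n^{-15})$.

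\subsubsection*{Step 1: Sampling the reduced network}
The matrix $x:=\kappa/M$ is doubly stochastic, with entries at most $t/M$. Apply Lemma~\ref{lem:dec}, and let $y$ be the reduced network. Put $q:=n/M$. In this section, $\phi$ refers to the rescaled network $qy$. Fact~\ref{fact:robust}, Lemma~\ref{lem:reduced} (with $M/t$ in place of $L$) and~\eqref{eq:yx} give, for nontrivial $\cA$,
\begin{equation}\label{eq:phi}
\phi(\cA)\ge c\lambda^{92}\qquad\text{and}\qquad\phi(\cA)\ge n\,\partial_\kappa(A,B)\;,\quad\text{where }U_\cA\setminus\cP=A^+\cup B^-\;.
\end{equation}
By Lemma~\ref{lem:dec}(b), we can order the slots so that each has loose weight at most $18\tau$ to later slots. A slot \emph{owns} its loose arcs to earlier slots, and its arcs to or from terminals. So each arc of $y$ has one owner.

Reveal the types in~\ref{G1}. Define $x^*_{ij}:=\kappa(X_i,X_j)/n\le1/L$ for $i\ne j$, and $x^*_{ii}:=0$. The slots $i^+,i^-$ have \emph{types} $X_i^+,X_i^-$. Arcs of $x^*$ inherit from their types the piece they belong to, or else their looseness and their owner. Let $y^*$ consist of the loose arcs of $x^*$ and, for each slot whose type $s$ lies in a piece $P$, an arc of weight $d_P(s)$ between that slot and the terminal $P$, owned by the slot. Let $U^*_\cA$ consist of $\cA$ and the slots whose type is in $U_\cA$. Finally, put $\xi:=\chi-\dv x^*$, extended by $0$ to $\cP$.

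\begin{claim}\label{cl:local}
The following is likely. For each slot of $x^*$, its degree, its degree in each piece, its loose degree, and the weight of its loose arcs which it does not own are within $\eta\tau$ of the corresponding quantities for its type. Each piece of $x^*$ has gap at least $c\lambda^{-2}$.
\end{claim}
\begin{claimproof}
Given the type of the slot, each of the listed quantities is a sum of independent terms at most $1/L$. Its mean is $\frac{n-1}n$ times the target value. So the first statement follows from Bernstein's inequality.

Let $P$ be a piece, with rows $A^+$ and columns $B^-$, and let $\hat x$ be its normalized matrix. Recall that $A\cap B=\emptyset$, and note that $q|A|,q|B|\ge\tau L$. Put $\gamma:=\lambda^{-2}/128$. Let $R$ be the matrix with rows $r_i:=q^{-1/2}\hat x(X_i,\cdot)$, where $r_i:=0$ if $X_i\notin A$. Then $\|r_i\|^2\le1/(\tau L)$ and $\E R^\T R=\hat x^\T\hat x$. By Fact~\ref{fact:prob}\ref{rankone}, except with probability $e^{-\lambda^2}$,
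\[
\|R\|^2\le1+\eta\qquad\text{and}\qquad\sigma_2(R)^2\le(1-\gamma)^2+\eta\;.
\]
With the same error probability, at most $(1+\eta)q(M-|A|)$ types lie outside $A$.

Condition on which types lie in $A$ and on their values. The other types are independent and uniform on $A^c$. For each of them, let $f_j:=q^{-1/2}R(\cdot,X_j)$ if $X_j\in B$ and this vector has squared norm at most $2/(\tau L)$. Let $f_j:=0$ otherwise. Then $\E\sum f_jf_j^\T\preceq(1+\eta)RR^\T$. By Fact~\ref{fact:prob}\ref{rankone} again, except with probability $e^{-\lambda^2}$, the matrix with columns $f_j$ has $\sigma_2^2\le1-\gamma+4\eta$.

When the degree estimates hold, the norm restriction discards no column. This matrix is then the sampled piece normalized by the degrees of the types. These differ from the actual degrees by factors $1\pm\eta$, so the gap is at least $\gamma/3$. Take a union bound over the at most $n$ pieces.
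\end{claimproof}

On the event of Claim~\ref{cl:local}, every slot $s$ and every set $D$ of slots satisfy
\begin{equation}\label{eq:slotsstar}
|\xi(s)|\le\eta\qquad\text{and}\qquad y^*(\partial D)\ge|D|/2\;.
\end{equation}

\subsubsection*{Step 2: Fluctuations of the minimum cuts}
Let $\cR$ be given by Fact~\ref{fact:cuts}\ref{tree} for $qy$. It does not depend on the sample.

\begin{claim}\label{cl:fluct}
It is likely that $y^*(\partial U^*_\cA)\le2\phi(\cA)$ for all $\cA\subseteq\cP$, and $|\xi(U^*_\cA)|\le3\eta\phi(\cA)$ for all $\cA\in\cR$.
\end{claim}
\begin{claimproof}
Let $D_j:=\sum_{i<j}x^*_{ij}$. Let $\cE$ be the event that $D_j\le2$ and $\Prob[D_j>2\mid X_1,\dots,X_{j-1}]\le n^{-3}$ for all $j$. It is likely, by the inequalities of Chernoff and Markov. Fix a nontrivial $\cA$ and write $\phi=\phi(\cA)$. We first show that if $g$ is symmetric, $|g|\le2\kappa/n$ and $n^2\E|g(X_1,X_2)|\le2\phi$, then $Y:=\sum_{i<j}g(X_i,X_j)$ satisfies
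\begin{equation}\label{eq:ustat}
\Prob\bigl[\cE\text{ and }|Y-\E Y|>\eta\phi\bigr]\le5e^{-c\eta^2\phi}\;.
\end{equation}
Put $Y_j:=\sum_{i<j}g(X_i,X_j)$, $g_1(u):=n\E g(u,X_1)$ and $g_2(u):=n\E|g(u,X_1)|\le2$. The expectations of the $Y_j$ given the earlier types sum to $\sum_i\frac{n-i}ng_1(X_i)$. This is a sum of bounded independent terms, with mean $\E Y$ and variance at most $4\phi$, and we apply Bernstein's inequality to it. The truncated variables $Y_j\one[D_j\le2]$ are bounded by $4$, and their conditional variances sum to at most $4\sum_ig_2(X_i)$. By Fact~\ref{fact:prob}\ref{upper}, this is at most $24\phi$ except with probability $e^{-\phi}$, and we apply Freedman's inequality to them. On $\cE$, the truncation changes no $Y_j$, and it changes the sum of the conditional expectations by at most~$1$. This proves~\eqref{eq:ustat}.

The loose part of $y^*(\partial U^*_\cA)$ is a variable $Y$ of this form. The rest is a sum of independent terms in $[0,2]$, and the total has mean at most $\phi$. The first assertion follows from~\eqref{eq:ustat}, Chernoff's bound and Fact~\ref{fact:cuts}\ref{count}.

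For the second one, take $A,B$ as in~\eqref{eq:phi}, and let $a:=\mu(A\triangle B)$. The variable $\dv x^*(U^*_\cA)=\sum_{i\neq j}x^*_{ij}(\one_A(X_i)-\one_B(X_j))$ is again covered by~\eqref{eq:ustat}. Its mean is within $1$ of the mean of $\chi(U^*_\cA)=\sum_i(\one_A-\one_B)(X_i)$. By Bernstein's inequality, the latter sum is within $\lambda^2(\sqrt{na}+1)$ of its mean, except with probability $2e^{-c\lambda^2}$. We can afford a union bound over $\cR$. It remains to check that $\sqrt{na}=O(\lambda^{-42}\phi)$. If $na\le L$, this follows from the first bound in~\eqref{eq:phi}. If $na>L$, then the second bound and Fact~\ref{fact:robust} give $\phi\ge\frac14\sqrt{naL}$.
\end{claimproof}

\subsubsection*{Step 3: The sample has no new small cuts}

\begin{claim}\label{cl:lower}
It is likely that $y^*(\partial U)\ge c\,\phi(U\cap\cP)$ for every set $U$ of nodes of $y^*$.
\end{claim}
\begin{claimproof}
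Fix a nontrivial $\cA$ and write $\phi=\phi(\cA)$. For a slot $s$ of $x$, let $\mathrm{cr}(s)$ and $\mathrm{nc}(s)$ be the $y$-weights of its own arcs inside and outside $\partial U_\cA$, respectively. Then $q\sum_s\mathrm{cr}(s)=\phi$. Moving $s$ to the other side does not decrease the cut, and so $\mathrm{nc}(s)\ge\frac12-18\tau\ge\frac13$.

Split $[n]$ into sets $I_1,I_2,I_3$ of size at least $n/4$. Imagine adding to $y^*$ a slot of type $s$. Let $\alpha(s)$ be the weight of its own arcs outside $\partial U^*_\cA$ which lead to terminals or to slots of $I_1$, truncated at~$1$. Define $\beta(s)$ in the same way for arcs inside $\partial U^*_\cA$, using $I_2$. Consider
\[
F_1:=q\sum_s\mathrm{cr}(s)\alpha(s)\;,\qquad F_2:=q\sum_s\alpha(s)\beta(s)\;,\qquad F_3:=\sum_{i\in I_3}\ \sum_{s\in\{X_i^+,X_i^-\}}\alpha(s)\beta(s)\;.
\]
Lemma~\ref{lem:lower} applies to $F_1$, and to $F_2$ once the types in $I_1$ are fixed. Indeed, the contribution of one type before truncation is at most the $y$-weight of the arcs at its two slots which they do not own, which is at most $36\tau$. The parameter $m$ of that lemma is at least $\phi/12$ in the first case and at least $F_1/4$ in the second. Given the types in $I_1\cup I_2$, the variable $F_3$ is a sum of independent terms in $[0,2]$ with mean at least $F_2/4$. Hence $F_3\ge c\phi$ except with probability $3e^{-c\phi}$. By Fact~\ref{fact:cuts}\ref{count}, it is likely that this holds for all $\cA$. Assume this, and the events of Claims~\ref{cl:local} and~\ref{cl:fluct}.

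Let $U\cap\cP=\cA$ and $D:=U\triangle U^*_\cA$. Take a slot of $I_3$, of type $s$. Whether or not it lies in $D$, its own arcs in $\partial U$ weigh at least $\alpha(s)\beta(s)$ minus the weight of its own arcs whose other end is in $D$. Summing over these slots and using~\eqref{eq:slotsstar}, we get
\[
y^*(\partial U)\ge F_3-19\tau|D|\ge c\phi-38\tau\bigl(y^*(\partial U)+2\phi\bigr)\;.
\]
As $\tau=o(1)$, the claim follows.
\end{claimproof}

\subsubsection*{Step 4: Controlling all cuts}
Fix types for which the events of the three claims hold. Let $S$ be any set of slots of $x^*$. Extend it to a set $U$ of nodes of $y^*$ by putting each piece on the side which contains more of its total degree in $x^*$. Let $\cA:=U\cap\cP$. By Claim~\ref{cl:local} and Cheeger's inequality,
\begin{equation}\label{eq:compare}
y^*(\partial U)\le\lambda^3x^*(\partial S)\;.
\end{equation}
Apply~\eqref{eq:slotsstar} if $\cA$ is trivial, and Claim~\ref{cl:lower} with~\eqref{eq:phi} otherwise. This gives
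\begin{equation}\label{eq:cutsstar}
x^*(\partial S)\ge c\lambda^{-3}\min\{|S|,|S^c|,\lambda^{92}\}\;.
\end{equation}

Next, take the integers $\sigma_0,\sigma_\cB$ from Fact~\ref{fact:cuts}\ref{tree}. The function $f:=\one_U-\sigma_0-\sum_{\cB\in\cR}\sigma_\cB\one_{U^*_\cB}$ is integer-valued and vanishes on $\cP$. Apply~\eqref{eq:slotsstar} to its level sets $\{f\ge j\}$ and $\{f\le-j\}$ for $j\ge1$. With Claims~\ref{cl:fluct} and~\ref{cl:lower}, this yields
\[
\sum_s|f(s)|\le2\sum_{uv}y^*(uv)\,|f(u)-f(v)|\le2y^*(\partial U)+4\lambda^5\phi(\cA)=O(\lambda^5)\,y^*(\partial U)\;.
\]
The function $\xi$ sums to zero over all nodes. Therefore, by~\eqref{eq:compare},
\begin{equation}\label{eq:xistar}
|\xi(S)|\le\eta\sum_s|f(s)|+\sum_{\cB\in\cR}|\sigma_\cB|\,|\xi(U^*_\cB)|=O(\eta\lambda^5)\,y^*(\partial U)\le\tfrac1{10}x^*(\partial S)\;.
\end{equation}

\subsubsection*{Step 5: Revealing the edges}
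Perform~\ref{G2}. Put $x'_{ij}:=x^*_{ij}/W(X_i,X_j)$ if $ij$ is an edge, and $x'_{ij}:=0$ otherwise. By~\ref{R1}, we have $x'_{ij}\le1/L$ and $\E x'=x^*$. By Bernstein's inequality, $x'(\partial S)$ and $\dv x'(S)$ are within $x^*(\partial S)/10$ of their means, except with probability $4\exp(-cLx^*(\partial S))$. By~\eqref{eq:cutsstar} and Fact~\ref{fact:cuts}\ref{count}, with all slots as terminals, it is likely that this holds for all $S$.

Then~\eqref{eq:xistar} gives $|\chi(S)-\dv x'(S)|\le\frac14x'(\partial S)$ for all $S$. By Fact~\ref{fact:gale}, there is a doubly stochastic matrix $(1\pm\frac14)x'$. It is positive only on edges of $\G(n,W)$, and its entries are at most $\eps:=2/L$. By~\eqref{eq:cutsstar}, its cuts with at least $1/\eps$ slots on each side weigh at least $c\lambda^{89}$. Proposition~\ref{prop:ds} provides a Hamilton cycle. The total probability of failure is $O(n^{-15})\le n^{-10}$.\qed

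\section{Concluding remarks}\label{sec:concl}

\subsection{The logarithmic factor}
We have not optimized the exponent $100$. Because of the logarithmic loss, Theorem~\ref{thm:main} does not recover sharp thresholds in particular models. Nor does it recover the exact condition on small degrees in~\cite{GHP}. We expect that the loss in Corollary~\ref{cor:main} can be reduced to a constant, but we cannot prove this.

\begin{conj}
There is an integer $C$ such that for every sequence of graphons $W_n$, indexed by even $n$, if $\G(n,W_n)$ a.a.s.\ has a perfect matching, then $\G(Cn,W_n)$ is a.a.s.\ Hamiltonian.
\end{conj}

\subsection{Some loss is necessary}
Fix $\eps>0$ and let $k:=\lfloor\sqrt n\rfloor$. Let $W_n$ have a set $H$ of measure $(\frac12+\eps)k/n$ which is joined to everything. Divide the rest of $\Omega$ into $k$ cliques of equal measure, with no edges between them. A.a.s.\ $(\frac12+o(1))k$ of the cliques receive an odd number of vertices, and $H$ receives more vertices than that. So $\G(n,W_n)$ a.a.s.\ has a perfect matching for even $n$. On the other hand, a Hamilton cycle through $k$ nonempty cliques needs $k$ vertices in $H$, and this requires at least $(2/(1+2\eps)-o(1))n$ samples. Thus the two thresholds can differ by a factor arbitrarily close to~$2$.

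\end{document}
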